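\documentclass[abstract]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[english]{babel}
\usepackage{hyperref}

\DeclareMathOperator\tsbottom{bottom}
\DeclareMathOperator\tstrue{true}
\DeclareMathOperator\equals{equals}
\DeclareMathOperator\id{id}
\DeclareMathOperator\set{set}
\DeclareMathOperator\push{push}
\DeclareMathOperator\up{up}
\DeclareMathOperator\down{down}
\DeclareMathOperator\sort{sort}
\DeclareMathOperator\type{type}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nt}[1]{\langle #1\rangle}
\newcommand{\qi}{q_{\mathrm{i}}}
\newcommand{\qf}{q_{\mathrm{f}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
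\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\title{A short proof of the automata characterisation for multiple context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short, self-contained proof of Denkinger's theorem that $k$-restricted tree stack automata and multiple context-free grammars of fan-out at most $k$ define the same languages. The grammar for an automaton is read off its valid runs, and one exchange lemma shows that it is correct.
\end{abstract}

\tableofcontents

\section{Introduction}

Multiple context-free grammars (MCFGs) \cite{SMFK91} generalise context-free grammars by letting a non-terminal generate a tuple of strings. Denkinger \cite[Thm.~4.12]{Den16} found the matching generalisation of pushdown automata: grammars whose tuples have at most $k$ components correspond to automata with a tree-shaped stack in which no position is entered from below more than $k$ times (see also his thesis \cite{Den19}). The theorem has since been applied to word problems of groups \cite{KS17} and to showing that languages are not multiple context-free \cite{DEFL25}. These papers quote it, and we know of no proof other than Denkinger's. Our comparisons refer to the extended version of \cite{Den16}.

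The hard direction leads from automata to grammars. Denkinger first passes through two normal forms, which remove stationary loops and acceptance away from the root. He then describes the rules by several families of run fragments and two layers of admissibility conditions. An induction, which is not spelled out, is needed to show that these rules generate exactly the valid runs, and closure under homomorphisms finishes the argument.

We keep his idea that a non-terminal generates the visits of a run to one subtree of the stack, but we never describe which rules are admissible. We cut each valid run into a tree of parts and take \emph{all rules that occur}. This grammar generates every accepted word by definition, and it is finite by counting. It generates nothing else because parts of equal type can be exchanged between runs (Section~\ref{sec:toGrammar}). No normal form of automata and no closure property is used.

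For the other direction we let the automaton walk over a derivation, as in \cite{Wei92,Vil02,Den16}. Since no variable occurs twice in a rule, the name of a variable can serve as a return address. The automaton therefore never rewrites its stack, and one lemma yields both inclusions and the bound $k$ (Section~\ref{sec:toAutomaton}).

The ingredients have a history. Splicing computations along equal crossing sequences is a classical technique \cite{Hen65}. For tree stack automata, the closest relative of our exchange lemma is the single swap of Duncan, Elder, Frenkel, and Lyu \cite[Sec.~3]{DEFL25}, who combine it with Denkinger's theorem to obtain a substitution lemma. Reading MCFG rules off trees is common in treebank parsing \cite{KuhSat09}, and closure under subtree exchange is a known characterisation of local tree languages \cite{PapVia00}. Our contribution is to use these ideas to prove the characterisation itself. None of the cited results is assumed below.

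\section{Preliminaries}

We write $\Np$ for the set of positive integers, $[n]$ for $\{1,\dots,n\}$, and $\eps$ for the empty string. A \emph{tree} assigns labels to a finite, non-empty, prefix-closed set of \emph{positions} in $\Np^*$. Its root is $\eps$, and $\rho n$ is the $n$-th \emph{child} of its \emph{parent} $\rho$. The children of a position need not be numbered consecutively.

\begin{definition}
An \emph{MCFG} $G=(N,\Sigma,I,R)$ consists of a finite set $N$ of \emph{non-terminals}, each with a \emph{sort} in $\Np$, an alphabet $\Sigma$, a set $I\subseteq N$ of \emph{initial} non-terminals of sort~$1$, and a finite set $R$ of \emph{rules}
\[ r = A\to[u_1,\dots,u_s](A_1,\dots,A_\ell). \]
Here $A,A_1,\dots,A_\ell\in N$, $\ell\ge 0$, $s=\sort(A)$, and the $u_j$ are strings over $\Sigma$ and the \emph{variables} $x_i^m$ with $i\in[\ell]$ and $m\in[\sort(A_i)]$. No variable may occur twice in $u_1\cdots u_s$. If $s\le k$ in all rules, then $G$ is a \emph{$k$-MCFG}.
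\end{definition}

A \emph{derivation from $A$} is a tree $d=r(d_1,\dots,d_\ell)$ with $r$ as above and each $d_i$ a derivation from $A_i$. It generates the tuple $\sem{d}$ that results from $(u_1,\dots,u_s)$ when each $x_i^m$ is replaced by the $m$-th component of $\sem{d_i}$. Derivations from initial non-terminals are \emph{complete}, and the strings they generate form the language $L(G)$. Rules may delete and permute components.

\section{Tree stack automata}

We recall the model of \cite{Den16}. Let $\Gamma$ be an alphabet and $@\notin\Gamma$. A \emph{tree stack} is a tree with label $@$ at the root and labels from $\Gamma$ elsewhere, together with one of its positions $\rho$, the \emph{pointer}. The label at $\rho$ is the \emph{current label}. The \emph{predicates} are $\tstrue$, which always holds, $\equals(\gamma)$, which holds if the current label is $\gamma\in\Gamma$, and $\tsbottom$, which holds if it is $@$. For $\gamma\in\Gamma$ and $n\in\Np$ there are the following \emph{instructions}:
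\begin{itemize}
\item $\id$ does nothing;
\item $\set(\gamma)$ requires $\rho\neq\eps$ and changes the current label to $\gamma$;
\item $\push_n(\gamma)$ requires that $\rho n$ is absent, creates it with label $\gamma$, and moves the pointer there;
\item $\up_n$ requires that $\rho n$ is present and moves the pointer there;
\item $\down$ requires $\rho\ne\eps$ and moves the pointer to the parent of $\rho$.
\end{itemize}

\begin{definition}
A \emph{tree stack automaton (TSA)} $\M=(Q,\Gamma,\Sigma,\qi,\delta,Q_{\mathrm f})$ has a finite set $Q$ of states, alphabets $\Gamma$ and $\Sigma$, an initial state $\qi$, a set $Q_{\mathrm f}$ of final states, and a finite set $\delta$ of \emph{transitions} $(q,\omega,p,f,q')$. Such a transition is applicable in state $q$ if the predicate $p$ holds and the requirement of the instruction $f$ is met. It reads $\omega\in\Sigma\cup\{\eps\}$, executes $f$, and leads to state $q'$.
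\end{definition}

A \emph{run} is a string $\theta\in\delta^*$ that can be executed from state $\qi$ and the tree stack that has only a root. It is \emph{valid} if it ends in a final state, wherever the pointer may be. We write $\sem{\beta}$ for the word read by $\beta\in\delta^*$, and $L(\M)=\{\sem{\theta}\mid\theta\text{ is a valid run}\}$.

\begin{definition}
A transition in a run \emph{enters} $\rho$ if it moves the pointer from the parent of $\rho$ to $\rho$. A run is \emph{$k$-restricted} if it enters each position at most $k$ times, and a TSA is \emph{$k$-restricted} if all its valid runs are.
\end{definition}

\begin{example}\label{ex:automaton}
The TSA with initial state $1$, final state $4$, and transitions
\begin{align*}
\tau_1&=(1,\mathrm a,\tstrue,\push_1(*),1), & \tau_5&=(2,\mathrm d,\tsbottom,\up_1,3),\\
\tau_2&=(1,\mathrm a,\tstrue,\push_1(\#),2), & \tau_6&=(3,\mathrm d,\tstrue,\up_1,3),\\
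\tau_3&=(2,\mathrm b,\equals(\#),\id,2), & \tau_7&=(3,\eps,\equals(\#),\id,4)\\
\tau_4&=(2,\mathrm c,\tstrue,\down,2),
\end{align*}
is $2$-restricted and recognises $\{\mathrm a^n\mathrm b^m\mathrm c^n\mathrm d^n\mid n\ge1,\ m\ge0\}$. This variant of \cite[Ex.~3.2]{Den16} has a stationary loop and accepts away from the root.
\end{example}

\section{The equivalence of the two formalisms}

\subsection{Every MCFG can be simulated by a restricted TSA}
\label{sec:toAutomaton}

The automaton guesses a derivation while walking over it. The label $(n,r)$ marks an $n$-th child that carries the rule $r$. State $j$ means ``begin component $j$'', and state $x_n^j$ means ``component $j$ of child $n$ has just been read''.

We let a transition read a whole word $w$. This abbreviates a chain through fresh non-final states that reads $w$ with $\id$-instructions and then executes the given instruction, testing the given predicate throughout. A valid run consists of whole chains, so we may treat each chain as one transition.

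\begin{construction}\label{con:automaton}
Let $G=(N,\Sigma,I,R)$ be a $k$-MCFG. Discard the rules that occur in no derivation. Every non-terminal in a remaining rule then has a derivation, and hence sort at most $k$. Let $b\ge1$ bound the number of non-terminals on a right-hand side. The TSA $\M(G)$ has stack alphabet $[b]\times R$ and states $\qi$, $\qf$, $j$, and $x_n^j$ for $j\in[k]$ and $n\in[b]$. Only $\qf$ is final.

For every rule $r$ with an initial left-hand side there are the transitions
\[ \big(\qi,\eps,\tsbottom,\push_1(1,r),1\big) \qquad\text{and}\qquad \big(x_1^1,\eps,\tsbottom,\id,\qf\big). \]
For every label $(n,r)$ with $r=A\to[u_1,\dots,u_s](A_1,\dots,A_\ell)$ and every $j\in[s]$, write $u_j=w_0y_1w_1\cdots y_tw_t$ with $w_0,\dots,w_t\in\Sigma^*$ and variables $y_1,\dots,y_t$, and put $y_0=j$. There are the transitions
\begin{align}
&\big(y_{h-1},w_{h-1},\equals(n,r),f,m\big) \quad\text{for $h\in[t]$, where $y_h=x_i^m$,} \tag{call}\\
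&\big(y_t,w_t,\equals(n,r),\down,x_n^j\big), \tag{return}
\end{align}
where $f$ ranges over $\up_i$ and all $\push_i(i,r')$ such that $r'\in R$ has left-hand side $A_i$.
\end{construction}

We lay a complete derivation $d$ over the stack with its root at position $1$, and we address its nodes by the resulting stack positions. Let $d(\rho)$ be the rule and $d|_\rho$ the subderivation at node $\rho$. A run \emph{follows} $d$ if every position $\rho$ that it creates is a node of $d$ and receives the rule $d(\rho)$.

\begin{lemma}\label{lem:walk}
Every complete derivation $d$ is followed by exactly one valid run of $\M(G)$. This run reads $\sem d$ and is $k$-restricted.
\end{lemma}
\begin{proof}
A run that is to follow $d$ never has a choice. At the root of the stack this is clear. At a label $(n,r)$, the state determines the place in $r$ from which to continue, since no variable occurs twice in $r$. The stack decides between $\up_i$ and $\push_i$, and $d$ decides which rule is pushed.

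We show by induction on $d|_\rho$: after entering a node $\rho$ with label $(n,r)$ in state $j$, the run reads the $j$-th component of $\sem{d|_\rho}$ and arrives at the parent of $\rho$ in state $x_n^j$. In the notation of the construction, the run starts at $\rho$ in state $y_0$. Suppose that it is at $\rho$ in state $y_{h-1}$ and that $y_h=x_i^m$. A call reads $w_{h-1}$ and enters $\rho i$ in state $m$. By the induction hypothesis, the run then reads the $m$-th component of $\sem{d|_{\rho i}}$ and is back at $\rho$ in state $x_i^m=y_h$. From state $y_t$, the return reads $w_t$ and completes the claim.

For $\rho=1$ this shows that the run reads $\sem d$ and reaches $\qf$. As no transition leaves $\qf$, no other valid run follows $d$.

Position $1$ is entered once. A node $\rho i$ is entered in state $m$ only for an occurrence of $x_i^m$ in $d(\rho)$. There is at most one such occurrence, say in component $j$, and it is processed once each time $\rho$ is entered in state $j$. By induction on the depth, every node is entered at most once in each of the states $1,\dots,k$, and it is entered in no other state.
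\end{proof}

\begin{proposition}\label{prop:automaton}
For every $k$-MCFG $G$, the TSA $\M(G)$ is $k$-restricted and $L(\M(G))=L(G)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:walk} it suffices to show that every valid run follows some complete derivation. Labels are never overwritten. The rule pushed to position $1$ has an initial left-hand side, and for $\rho\neq\eps$ the left-hand side of a rule pushed to $\rho i$ is the $i$-th non-terminal on the right-hand side of the rule at $\rho$. So we obtain a suitable derivation from the final stack by supplying arbitrary derivations for the missing children.
\end{proof}

\subsection{Every restricted TSA can be simulated by an MCFG}
\label{sec:toGrammar}

Fix a $k$-restricted TSA $\M=(Q,\Gamma,\Sigma,\qi,\delta,Q_{\mathrm f})$, and let $\theta$ be a valid run. By a factor or a transition of $\theta$ we always mean a particular occurrence.

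A \emph{visit} to a position $\rho\neq\eps$ is a factor of $\theta$ that starts with a transition entering $\rho$ and ends with the next transition from $\rho$ to its parent, or at the end of $\theta$ if there is none. The only visit to $\eps$ is $\theta$ itself. The \emph{crossing sequence} of $\rho$ lists, in order, the transitions of $\theta$ that move the pointer between $\rho$ and its parent, in either direction. Among the positions of the final stack, only the root has the empty crossing sequence~$\nt{}$. A \emph{stay} is a non-empty factor of $\theta$ that uses only $\id$- and $\set$-instructions.

\begin{definition}
The run $\theta$ has two kinds of \emph{parts}. Each part is a tuple of factors of $\theta$ and has a \emph{type}, some \emph{own transitions}, and some \emph{subparts}.
\begin{enumerate}
\item For each position $\rho$ of the final stack, the tuple $P_\rho$ of all visits to $\rho$, in order, is a part. Its type is the crossing sequence of $\rho$, and its own transitions are those in this sequence. Its subparts are the maximal stays at $\rho$ and the parts $P_{\rho n}$ for the children $\rho n$ of $\rho$.
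\item Each non-empty suffix $\tau\beta$ of a maximal stay, where $\tau\in\delta$, is a part with one component. Its type is $\nt{q,\gamma;q',\gamma'}$, where $q,\gamma$ are the state and the current label before it, and $q',\gamma'$ are those after it. Its own transition is $\tau$. It has the subpart $\beta$ if $\beta\ne\eps$, and no subpart otherwise.
\end{enumerate}
\end{definition}

The type of a part determines its number of components, which we call the \emph{sort} of the type: it is $\lceil n/2\rceil$ for a crossing sequence of length $n\ge1$, and $1$ for all other types.

A transition in a visit to $\rho$ belongs either to the crossing sequence of $\rho$, or to a maximal stay at $\rho$, or to a visit to a child of $\rho$. Hence, for both kinds of parts, the components are concatenations of the own transitions and the components of the subparts, each used exactly once. The parts thus form a finite tree with root $P_\eps$. We order the subparts of each part by the time at which they begin.

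\begin{construction}\label{con:grammar}
For a part $P=(\beta_1,\dots,\beta_s)$ with subparts $P^1,\dots,P^\ell$, define
\begin{align*}
r(P)&=\type(P)\to[u_1,\dots,u_s]\big(\type(P^1),\dots,\type(P^\ell)\big),\\
d(P)&=r(P)\big(d(P^1),\dots,d(P^\ell)\big),
\end{align*}
where $u_j$ results from $\beta_j$ by writing $\sem\tau$ for each own transition $\tau$ and $x_i^m$ for the $m$-th component of $P^i$. Put $d(\theta)=d(P_\eps)$.

The grammar $G(\M)$ has the rules $r(P)$ for all parts $P$ of all valid runs of $\M$. Its non-terminals are the types of these parts and $\nt{}$, and only $\nt{}$ is initial.
\end{construction}

Evaluating $d(P)$ undoes the replacement by variables, so $\sem{d(P)}=(\sem{\beta_1},\dots,\sem{\beta_s})$. In particular, $d(\theta)$ is a complete derivation with
\begin{equation}\label{eq:yield}
\sem{d(\theta)}=\sem\theta .
\end{equation}

\begin{example}
The TSA of Example~\ref{ex:automaton} has the valid run $\tau_1\tau_2\tau_3\tau_3\tau_4\tau_4\tau_5\tau_6\tau_7$. Its parts are $P_\eps$, $P_1=(\tau_1\tau_2\tau_3\tau_3\tau_4\tau_4,\ \tau_5\tau_6\tau_7)$, $P_{11}=(\tau_2\tau_3\tau_3\tau_4,\ \tau_6\tau_7)$, and the stays $\tau_3\tau_3$, $\tau_3$, and $\tau_7$. In this order, they contribute the rules
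\begin{align*}
\nt{}&\to[x_1^1x_1^2]\big(\nt{\tau_1\tau_4\tau_5}\big),\\
\nt{\tau_1\tau_4\tau_5}&\to[\mathrm ax_1^1\mathrm c,\ \mathrm dx_1^2]\big(\nt{\tau_2\tau_4\tau_6}\big),\\
\nt{\tau_2\tau_4\tau_6}&\to[\mathrm ax_1^1\mathrm c,\ \mathrm dx_2^1]\big(\nt{2,\#;2,\#},\nt{3,\#;4,\#}\big),\\
\nt{2,\#;2,\#}&\to[\mathrm bx_1^1]\big(\nt{2,\#;2,\#}\big),\\
\nt{2,\#;2,\#}&\to[\mathrm b](),\\
\nt{3,\#;4,\#}&\to[\eps]().
\end{align*}
\end{example}

\begin{lemma}\label{lem:finite}
$G(\M)$ is a $k$-MCFG.
\end{lemma}
\begin{proof}
No variable occurs twice in a rule. As $\M$ is $k$-restricted, a part has at most $k$ components and at most $2k$ own transitions. In particular, there are finitely many types. A position $\rho$ has at most $|\delta|$ children, since different children are pushed by different elements of $\delta$. A maximal stay at $\rho$ begins right after $\rho$ is entered (at the start of the run if $\rho=\eps$) or right after a visit to a child; a similar count appears in \cite[Lem.~4.3]{KS17}. So a part has at most $c=|\delta|+k+k|\delta|$ subparts. The rules thus have bounded size, and there are finitely many of them.
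\end{proof}

\begin{lemma}[exchange]\label{lem:exchange}
Let $P$ and $P'$ be parts of the same type in valid runs $\theta$ and $\theta'$, respectively. Replacing the subtree $d(P)$ of $d(\theta)$ by $d(P')$ yields $d(\theta'')$ for some valid run $\theta''$.
\end{lemma}
\begin{proof}
If the type is $\nt{}$, take $\theta''=\theta'$. Otherwise let $P=(\beta_1,\dots,\beta_s)$ and $P'=(\beta_1',\dots,\beta_s')$. Write
\[ \theta=\alpha_0\beta_1\alpha_1\cdots\beta_s\alpha_s \qquad\text{and put}\qquad \theta''=\alpha_0\beta_1'\alpha_1\cdots\beta_s'\alpha_s . \]
We first check that $\theta''$ is a valid run.

\emph{Case 1: the type is $\nt{q,\gamma;q',\gamma'}$.} A stay depends only on the state and the current label, and it changes nothing else. So $\beta_1'$ can be executed after $\alpha_0$ and leads to the same state and tree stack as $\beta_1$. Then $\alpha_1$ proceeds as in $\theta$.

\emph{Case 2: $P$ and $P'$ consist of the visits to $\rho\ne\eps$ and $\rho'\neq\eps$.} In $\theta$ and $\theta''$, call the subtree of the stack at $\rho$ the \emph{inside} and the remainder the \emph{outside}. In $\theta'$, do the same with $\rho'$. The inside is empty before the first visit. The factors $\alpha_j$ neither depend on nor change the inside. A visit does not change the outside, and it inspects the outside only through the predicate of its first transition. We claim that for each $j\in[s]$, the prefix of $\theta''$ before $\beta_j'$ can be executed, and that afterwards
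\begin{itemize}
\item the state, the pointer, and the outside are as in $\theta$ before $\beta_j$, and
\item the inside is as in $\theta'$ before $\beta_j'$.
\end{itemize}
This holds for $j=1$. Assume it for $j$. As the crossing sequences are equal, $\beta_j$ and $\beta_j'$ start with the same transition, which pushes if $j=1$ and moves up otherwise. It is applicable as in $\theta$ and enters $\rho$. Now the state and the inside are as in $\theta'$, so the rest of $\beta_j'$ proceeds as in $\theta'$.

If the crossing sequence has a $2j$-th entry, then both $\beta_j$ and $\beta_j'$ end with this $\down$-transition. The state, the pointer, and the outside are then as in $\theta$ after $\beta_j$, so $\alpha_j$ proceeds as in $\theta$. This gives the claim for $j+1$ or, if $j=s$, a final state. If there is no $2j$-th entry, then $j=s$, $\alpha_s=\eps$, and $\beta_s'$ is a suffix of $\theta'$. So again $\theta''$ ends in a final state.

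It remains to compare the parts. These and their types are determined by the transitions of a run and the labels seen during its stays. In both cases, the stays within the $\beta_j'$ see the same labels as in $\theta'$. So $(\beta_1',\dots,\beta_s')$ is a part of $\theta''$ with the tree $d(P')$. The transitions of the $\alpha_j$ are executed at the same positions and on the same labels as in $\theta$, and in Case~1 a stay with suffix $\beta_1$ keeps its type when that suffix becomes $\beta_1'$. So the rest of $\theta''$ is cut up as in $\theta$, with the same types and with the new part in the place of~$P$.
\end{proof}

\begin{proposition}\label{prop:grammar}
The complete derivations of $G(\M)$ are exactly the trees $d(\theta)$ for valid runs $\theta$. Consequently $L(G(\M))=L(\M)$.
\end{proposition}
\begin{proof}
We show by induction that every derivation $d=r(d_1,\dots,d_\ell)$ is a subtree of some $d(\theta)$. By the definition of the rules, some $d(\theta)$ has a subtree $r(e_1,\dots,e_\ell)$. By the induction hypothesis, each $d_i$ is the tree of a part of a valid run, and it derives from the same non-terminal as $e_i$. We apply Lemma~\ref{lem:exchange} to replace $e_1,\dots,e_\ell$ by $d_1,\dots,d_\ell$, one after the other. This gives a valid run whose tree has the subtree $d$.

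If $d$ is complete, then it is the whole tree of that run, because only $P_\eps$ has type $\nt{}$. Conversely, every $d(\theta)$ is a complete derivation. The equality of the languages follows from \eqref{eq:yield}.
\end{proof}

\paragraph{$G(\M)$ is computable from $\M$ and $k$.}
The theorem does not need this, but it follows quickly. Let $\nu$ be the number of strings over $\delta$ of length at most $2k$ plus the number of quadruples $\nt{q,\gamma;q',\gamma'}$. Given a rule of $G(\M)$, take a smallest complete derivation that contains it, and mark the path from the root to one occurrence. No left-hand side repeats on the marked path, or on a branch after it has left that path, since we could cut out the repetition. So every branch has at most $2\nu$ nodes. By Proposition~\ref{prop:grammar} the derivation is some $d(\theta)$, and $|\theta|\le 2k(c+1)^{2\nu}$ with $c$ as in the proof of Lemma~\ref{lem:finite}. It therefore suffices to inspect the valid runs up to this length.

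\subsection{The main theorem}

\begin{theorem}[Denkinger]\label{thm:main}
For every $k\in\Np$, a language $L\subseteq\Sigma^*$ is generated by a $k$-MCFG if and only if it is recognised by a $k$-restricted TSA.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:automaton} gives ``only if''. Lemma~\ref{lem:finite} and Proposition~\ref{prop:grammar} give ``if''.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} rests on two facts: a derivation leaves the automaton that walks over it no choice (Lemma~\ref{lem:walk}), and parts of runs that have the same type are interchangeable (Lemma~\ref{lem:exchange}). Both translations are effective and preserve $k$. Stationary loops become right-linear rules, and acceptance away from the root merely produces crossing sequences of odd length, so neither has to be removed beforehand.

Construction~\ref{con:automaton} relies on linearity. Unlike Denkinger's construction, it does not cover grammars that copy components, which lie outside the theorem. In return it uses no $\set$-instruction, so composing the two translations shows that $k$-restricted TSA never need to overwrite a label.

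\begin{thebibliography}{SMFK91}

\bibitem[DEFL25]{DEFL25}
A.~Duncan, M.~Elder, L.~Frenkel, and M.~Lyu.
A substitution lemma for multiple context-free languages.
arXiv:2509.02117, 2025.

\bibitem[Den16]{Den16}
T.~Denkinger.
An automata characterisation for multiple context-free languages.
In \emph{Developments in Language Theory}, 2016.
Extended version, whose numbering we use: arXiv:1606.02975.

\bibitem[Den19]{Den19}
T.~Denkinger.
\emph{Two characterisation results of multiple context-free grammars and their application to parsing}.
Doctoral thesis, Technische Universit\"at Dresden, 2019.

\bibitem[Hen65]{Hen65}
F.~C. Hennie.
One-tape, off-line Turing machine computations.
\emph{Information and Control}, 8(6):553--578, 1965.

\bibitem[KS09]{KuhSat09}
M.~Kuhlmann and G.~Satta.
Treebank grammar techniques for non-projective dependency parsing.
In \emph{Proceedings of EACL}, 2009.

\bibitem[KS17]{KS17}
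R.~P. Kropholler and D.~Spriano.
Closure properties in the class of multiple context-free groups.
arXiv:1709.02478, 2017.

\bibitem[PV00]{PapVia00}
Y.~Papakonstantinou and V.~Vianu.
DTD inference for views of XML data.
In \emph{Proceedings of PODS}, 2000.

\bibitem[SMFK91]{SMFK91}
H.~Seki, T.~Matsumura, M.~Fujii, and T.~Kasami.
On multiple context-free grammars.
\emph{Theoretical Computer Science}, 88(2):191--229, 1991.

\bibitem[Vil02]{Vil02}
\'E.~Villemonte de la Clergerie.
Parsing mildly context-sensitive languages with thread automata.
In \emph{Proceedings of COLING}, 2002.

\bibitem[Wei92]{Wei92}
D.~J. Weir.
Linear context-free rewriting systems and deterministic tree-walking transducers.
In \emph{Proceedings of ACL}, pages 136--143, 1992.

\end{thebibliography}

\end{document}
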